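\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

{\theorembodyfont{\rm}
  \newtheorem{defi}{Definition}[section]
  \newtheorem{rem}[defi]{Remark}
  \newtheorem{exas}[defi]{Examples}}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\GE}{{\mathrm{GE}}}
\newcommand{\E}{{\mathrm{E}}}
\newcommand{\SK}{{\mathrm{SK}}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newenvironment{proof}
    {\begin{trivlist} \item {\sl Proof:}}
    {\/ $\square$ \end{trivlist}}

\begin{document}
\title{The Number and the Diameter of the Connected\\
Components of the Projective Line over a Ring}
\author{Claude}
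\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that there is a ring whose projective line has exactly
$\kappa\ge1$ connected components, each of diameter $\delta$, if, and only if,
$\kappa=1$ or $\delta\ge 3$. For $\delta\geq3$ one can take a principal ideal
domain $R$, containing any given commutative field, such that
$\GL_2(R)/\GE_2(R)$ is any given abelian group.
\end{abstract}
\parskip1mm
\parindent0cm

\section{Introduction}

The relation {\em distant\/} turns the projective line $\PP(R)$ over a ring $R$
into a graph. Blunck and Havlicek \cite{BH} proved that $\GL_2(R)$ permutes the
connected components of this graph transitively, one of the stabilizers being
the group $\GE_2(R)$ generated by the elementary and the invertible diagonal
matrices. So the components have a common diameter $\delta$, their number
$\kappa$ is the index of $\GE_2(R)$, and $\PP(R)$ is connected exactly if $R$
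is a $\GE_2$-ring. For commutative rings Hutchinson \cite{Hut} has also
computed the fundamental group of the clique complex of this graph.

These theorems leave open which coset spaces of $\GE_2(R)$ actually occur, and
whether they are tied to the diameter. The examples in \cite{BH} are either
connected, with $\delta\le3$ or $\delta=\infty$, or disconnected with
$\delta=\infty$. Others can be read off from the literature on $\SL_2$. For
instance, the continuous complex functions on the $4$-sphere give $\kappa=2$,
since $\pi_4(S^3)$ has order two, and here $\delta$ is finite by \cite{Vas}.
Principal ideal domains that are not $\GE_2$-rings are found in
\cite{Cohn66} and \cite{CZZ}; those of Ischebeck \cite{Isch} and Grayson
\cite{Gray} even have a non-trivial group $\SK_1$.

Our aim is to determine all pairs $(\kappa,\delta)$. There is precisely one
restriction: if $\delta\le2$, then $\PP(R)$ is connected. Beyond this threshold
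the diameter says nothing about the number of components, not even for
principal ideal domains. In fact, {\em for every commutative field $K$, every
abelian group $G$, and every $\delta\in\{3,4,\ldots,\infty\}$ there is a
principal ideal domain $R\supset K$ such that $\GE_2(R)$ is normal in
$\GL_2(R)$ with quotient $G$, and all components of $\PP(R)$ have diameter
exactly $\delta$} (Theorem \ref{th:main}). It follows that every abelian group
is the group $\SK_1$ of a principal ideal domain, and that there are chain
geometries with any number of components of any diameter $\ge3$.

The rings are obtained by adjoining generic paths to the graph over and over
again. Generic adjunction is an old way to produce B\'ezout domains
\cite{Cohn68}; for a recent construction of this kind, in which an obstruction
is carried along, see \cite{HM}. We have to carry along two obstructions. The
first keeps different components apart. It is a reciprocity law, much as in
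the work of Bass, Milnor, and Serre \cite{BMS} on Dedekind rings. The second
prevents short cuts within a component. It is the rank of a pair of
logarithmic differential forms attached to a path.

\section{Preliminaries}\label{se:prelim}

Rings are associative with $1$, the zero ring is allowed, and $R^*$ is the
group of units of $R$. Our notation follows \cite{BH}. The points of $\PP(R)$
are the submodules $R(a,b)$ of the left module $R^2$, where $(a,b)$ is the
first row of a matrix in $\GL_2(R)$; only such pairs are used to represent
points. Two points are {\em distant\/} if their representatives are the rows of
an invertible matrix. We write $C_\infty$ for the connected component of
$R(1,0)$, and
\[
  E(t):=\begin{pmatrix}t&1\\-1&0\end{pmatrix}\quad\text{for }t\in R .
\]
From \cite[Theorem 3.2]{BH} and the paragraph following its proof we need:
\begin{itemize}\itemsep0cm
\item[(BH1)] $\GL_2(R)$ is transitive on the set of components, and the
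stabilizer of $C_\infty$ is $\GE_2(R)$.
\item[(BH2)] A point is joined to $R(1,0)$ by a walk with $n$ edges exactly if
it is represented by a pair $(1,0)\cdot E(t_n)\cdots E(t_1)$.
\end{itemize}

Firstly, we restate (BH2) for a commutative ring $R$. A {\em division
sequence\/} of length $n\ge1$ is a sequence $r_0,r_1,\ldots,r_n$ in $R$ with
\begin{equation}\label{eq:div}
  r_{i+1}=t_ir_i-r_{i-1},\quad t_i\in R\quad(1\le i\le n-1).
\end{equation}

\begin{lem}\label{le:div}
Let $R$ be commutative and $n\ge1$. A point $R(a,b)$ is joined to $R(1,0)$ by a
walk with $n$ edges if, and only if, there is a division sequence with $r_0=a$,
$r_1=b$, and $r_n\in R^*$.
\end{lem}
\begin{proof}
Equation (\ref{eq:div}) says that $(r_{i-1},r_i)=(r_i,r_{i+1})\cdot E(t_i)$. If
$r_n$ is a unit, then we can choose $t_n$ with $r_{n+1}=0$, so that
$(a,b)=(r_n,0)\cdot E(t_n)\cdots E(t_1)$. Conversely, a representation
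$(a,b)=(u,0)\cdot E(t_n)\cdots E(t_1)$ with $u\in R^*$ yields a division
sequence with $r_n=u$. Now apply (BH2).
\end{proof}

Secondly, we describe the rings to be used. Fix a commutative field $K$. A {\em
polynomial localization\/} is a localization $S\ne\{0\}$ of a polynomial ring
$K[X]$, where the set $X$ of indeterminates may be infinite. It is a factorial
domain. Associated primes of $S$ will not be distinguished. If $F$ is the field
of fractions of $S$ and $\pi$ is a prime, then $v_\pi$ denotes the valuation,
$S_{(\pi)}$ its ring, and $F_\pi$ its residue field; a bar indicates reduction.
A pair $(a,b)\neq(0,0)$ is {\em coprime\/} if $a$ and $b$ have no common prime
divisor.

We enlarge $S$ by two kinds of {\em steps}. A {\em polynomial step\/} leads
from $S$ to $S[t]$. For the other kind let $n\ge3$, let $(a,b)$ be a coprime
pair of non-zero elements, and let $t_1,\ldots,t_{n-1}$ be new indeterminates.
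We put
\begin{equation}\label{eq:step}
  f_0:=a,\quad f_1:=b,\quad f_{i+1}:=t_if_i-f_{i-1},\quad
  S':=S[t_1,\ldots,t_{n-1}][f_n^{-1}],
\end{equation}
and call $S\subset S'$ the {\em $n$-step\/} belonging to $(a,b)$. Consecutive
$f_i$ are coprime. For $i\ge2$ the polynomial $f_i$ is of degree one in
$t_{i-1}$, with coprime coefficients, and does not involve
$t_i,\ldots,t_{n-1}$. Hence $f_2,\ldots,f_n$ are distinct primes of
$S[t_1,\ldots,t_{n-1}]$, and none of them is a prime of $S$.

A {\em tower\/} is a well-ordered ascending family of rings which starts with a
polynomial localization, proceeds by steps, and takes unions at limit ordinals.
All its members are polynomial localizations. Only primes that involve new
indeterminates are ever inverted. Therefore a prime $\pi$ of one member stays a
prime in all later members, $v_\pi$ is extended, and the residue field
undergoes a purely transcendental extension by the new indeterminates. In
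particular, a pair is coprime in one member exactly if it is coprime in a later
one.

\section{Symbols}

Let $G$ be an abelian group, written additively, and let $S$ be a polynomial
localization with field of fractions $F$.

\begin{defi}
A {\em symbol\/} on $S$ assigns to each coprime pair $(a,b)$ an element
$[a,b]\in G$ such that
\[
  [a,b]=[b,a],\qquad [a,bc]=[a,b]+[a,c],\qquad [a,b+ta]=[a,b]
\]
whenever $(a,b)$ and $(a,c)$ are coprime and $t\in S$.
\end{defi}

This is a Mennicke symbol, except that it is defined on all coprime pairs
rather than on the unimodular ones only. For $u\in S^*$ we have
$[a,u]=[u,a]=[u,1]=0$.

For each prime $\pi$ the rule $\chi_\pi(\bar b):=[\pi,b]$ defines a
homomorphism $\chi_\pi:F_\pi^*\to G$, and
\begin{equation}\label{eq:rec}
  \chi_\pi(\bar u)=0\ \text{ for }u\in S^*,\qquad
  \chi_\pi(\bar\sigma)=\chi_\sigma(\bar\pi)\ \text{ for primes }\pi\ne\sigma .
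\end{equation}
Conversely, each family of homomorphisms satisfying (\ref{eq:rec}) comes from a
unique symbol, namely
\begin{equation}\label{eq:symbol}
  [a,b]=\sum_\pi v_\pi(a)\,\chi_\pi(\bar b)\ \text{ for }a\ne0,\qquad [0,b]=0 .
\end{equation}
Let $\partial_\pi:\mathrm K_2(F)\to F_\pi^*$ be the tame symbol, which takes
$\{f,g\}$ to the class of
$(-1)^{v_\pi(f)v_\pi(g)}g^{v_\pi(f)}f^{-v_\pi(g)}$. As $F^*$ is generated by
units and primes, (\ref{eq:rec}) is equivalent to the reciprocity law
\begin{equation}\label{eq:law}
  \sum_\pi\chi_\pi\circ\partial_\pi=0\quad\text{on }\mathrm K_2(F).
\end{equation}

Intersection multiplicities provide a supply of symbols. For a prime ideal
$\fp\subset S$ of height two and a coprime pair $(a,b)$ let $\mu_\fp(a,b)$ be
the length of $S_\fp/(a,b)$. These lengths are finite, and for a given pair
almost all of them vanish. To see this we may assume that $S=K[X]$ and that
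$a,b\in K[X_0]$ with $X_0\subset X$ finite. If $a,b\in\fp$, then
$\fp\cap K[X_0]$ has height at least two. So it has height two, it generates
$\fp$, and it is one of the finitely many minimal prime ideals over $(a,b)$.
Also, $S_\fp$ is a localization of $K(X\setminus X_0)[X_0]$, hence noetherian
of dimension two. This proves the assertion. Since $b$ is not a zero divisor
modulo $a$, multiplication by $b$ gives an exact sequence
\[
  0\to S_\fp/(a,c)\to S_\fp/(a,bc)\to S_\fp/(a,b)\to0 .
\]
Thus $\mu_\fp$ is a symbol with values in $\ZZ$, and
$\sum_\fp\mu_\fp\cdot g_\fp$ is a symbol for any choice of elements
$g_\fp\in G$.

\begin{lem}\label{le:extend}
Let a symbol on $S$ be given, and let $(a,b)$ be a coprime pair of non-zero
elements of $S$.
\begin{enumerate}\itemsep0cm
\item The symbol extends to $S[t]$ in such a way that $[c,t]=0$ for all
non-zero $c\in S$.
\item The symbol extends to $S[x,y]$ in such a way that $[ax,by]=0$.
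\item If $[a,b]=0$ and $n\ge3$, then the symbol extends to the ring $S'$ of the
$n$-step belonging to $(a,b)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The primes of $S[t]$ are the primes $\pi$ of $S$, with residue field
$F_\pi(t)$, and one prime for each monic irreducible $P\in F[t]$, with residue
field $F[t]/(P)$. Let $\chi'_\pi$ be the composite of the leading coefficient
homomorphism $F_\pi(t)^*\to F_\pi^*$ with $\chi_\pi$. By (\ref{eq:law}), the
homomorphism $\psi:=\sum_\pi\chi'_\pi\circ\partial_\pi$ on $\mathrm K_2(F(t))$
vanishes on the image of $\mathrm K_2(F)$. According to
\cite[Theorem 2.3]{Mil}, the sequence
\[
  0\to\mathrm K_2(F)\to\mathrm K_2(F(t))
  \xrightarrow{(\partial_P)}\bigoplus_P\,(F[t]/(P))^*\to0
\]
is exact. So there are homomorphisms $\chi'_P$ with
$\psi=-\sum_P\chi'_P\circ\partial_P$. The $\chi'_\pi$ and $\chi'_P$ together
satisfy the reciprocity law for $S[t]$. By (\ref{eq:symbol}), the resulting
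symbol extends the given one, and $[c,t]=0$.

(b) Apply (a) twice and put $g:=[ax,by]$. The prime ideal $\fp:=(x,y)$ has
height two, $\mu_\fp$ vanishes on the coprime pairs of $S$, and
$\mu_\fp(ax,by)=1$. Now subtract $\mu_\fp\cdot g$ from the symbol.

(c) By (a), the symbol extends to $T:=S[t_1,\ldots,t_{n-1}]$. Put
\[
  U:=S[t_1,\ldots,t_{n-2}][f_{n-1}^{-1}].
\]
Then $T[f_{n-1}^{-1}]=U[f_n]$ is a polynomial ring over $U$. Hence there is a
homomorphism $T\to U$ with kernel $f_nT$, and it identifies the residue field
of $f_n$ with the field of fractions of $U$. Since $n-1\ge2$, the element
$f_{n-1}$ is prime, so that $U^*$ is generated by $S^*$ and $f_{n-1}$. From
\[
  [f_n,f_{n-1}]=[f_{n-1},f_{n-2}]=\cdots=[f_1,f_0]=0
\]
we see that $\chi_{f_n}$ vanishes on $U^*$.

For each prime $\sigma$ of $U$ let $\fp_\sigma\subset T$ be the preimage of
$\sigma U$. The localization of $T$ at $\fp_\sigma$ is that of $U[f_n]$ at
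$(\sigma,f_n)$. So $\fp_\sigma$ has height two, and
$\mu_{\fp_\sigma}(f_n,h)=v_\sigma(\bar h)$ for all $h\in T\setminus f_nT$. We
subtract
\[
  \sum_\sigma\mu_{\fp_\sigma}\cdot\chi_{f_n}(\sigma)
\]
from the symbol on $T$. This changes nothing on $S$, because coprime elements
of $S$ are coprime in $U$. Factorizing $\bar h$ in $U$, we find that the new
symbol satisfies $[f_n,h]=0$ for all $h\in T\setminus f_nT$. Consequently, its
homomorphisms $\chi_\pi$ with $\pi\ne f_n$ vanish on $f_n$, and hence on all
units of $S'=T[f_n^{-1}]$. Thus they satisfy (\ref{eq:rec}) for $S'$ and define
the required extension.
\end{proof}

The next lemma is a version of Kubota's theorem; cf.\ \cite[\S6]{BMS}.

\begin{lem}\label{le:kubota}
For any symbol on $S$, the mapping $\Phi:\GL_2(S)\to G$ which takes a matrix to
the symbol of its first row is a homomorphism.
\end{lem}
\begin{proof}
Let $M\in\GL_2(S)$ have first row $(a,b)$, first column $(a,c)^{\mathrm T}$, and
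determinant $u$. Let $(x,y)$ be coprime and $(A,B):=(x,y)\cdot M$. It suffices
to show that $[A,B]=[x,y]+[a,b]$.

This is clear for $y=0$. Otherwise let $t$ be the product of the primes that
divide $y$ but not $a$. Adding $t$ times the second column of $M$ to the first
changes neither side of our equation, and it makes $a$ coprime to $y$. Then
$A=xa+yc$ is coprime to $a$, and $aB-bA=uy$ gives
\[
  [A,B]+[A,a]=[A,y]=[xa,y]=[x,y]+[a,y].
\]
On the other hand, $[A,a]=[a,y]+[a,c]$ and $[a,b]+[a,c]=[a,-u]=0$. The
assertion follows.
\end{proof}

\section{Distances}

In this section we show that $n$-steps with $n\ge\delta$ cannot bring certain
points closer than $\delta$ to $R(1,0)$.

We write $\Omega_A$ for the module of differentials of a commutative ring $A$
over $\ZZ$. Let $S$ be a localization of $K[X]$ with field of fractions $F$.
Then $\Omega_S$ is free; a basis is given by a basis of $\Omega_K$ and the
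$\dd x$ with $x\in X$. A {\em form over\/} $F$ is an element of the exterior
algebra $\bigwedge\Omega_F$. It is {\em logarithmic\/} if it lies in the
subring generated by the elements $\dlog f:=\dd f/f$ with $f\in F^*$. A form
$\alpha$ is {\em regular\/} at a prime $\pi$ if it lies in
$\bigwedge\Omega_{S_{(\pi)}}$, i.e., if its coordinates lie in $S_{(\pi)}$.
Then it has a reduction $\bar\alpha\in\bigwedge\Omega_{F_\pi}$. Regularity at
$\pi$ and reduction are not affected by passing to a later member of a tower.

As $F_\pi$ is separable over the prime field, $\dd\pi$ is non-zero in
$F_\pi\otimes\Omega_{S_{(\pi)}}$ \cite[Theorems 25.2 and 26.9]{Mat}. So
$\dd\pi$ belongs to a basis of $\Omega_{S_{(\pi)}}$. Expanding in such a basis
shows:
\begin{equation}\label{eq:residue}
  \text{If $\alpha$ and $\alpha\wedge\dlog\pi$ are regular at $\pi$, then
  $\bar\alpha=0$.}
\end{equation}

\begin{lem}\label{le:laurent}
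Let $F$ be a commutative field and let $\xi$ be a logarithmic form over the
rational function field $F(z_1,\ldots,z_m)$.
\begin{enumerate}\itemsep0cm
\item If $\xi\in\bigwedge\Omega_{F[z_1^{\pm1},\ldots,z_m^{\pm1}]}$, then $\xi$
is a sum of terms $\gamma\wedge\dlog z_{i_1}\wedge\cdots\wedge\dlog z_{i_r}$,
where $r\ge0$ and $\gamma$ is logarithmic over $F$.
\item If $m=1$ and $\xi\in\bigwedge\Omega_{F[z_1]}$, then $\xi$ is a logarithmic
form over $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $m=1$ and $z:=z_1$. We use coordinates with respect to $\dlog z$ and a
basis of $\Omega_F$. If $f=z^kg$ with $g(0)\ne0,\infty$, then the coordinates
of $\dlog f$ are finite at $z=0$, and their values there are the coordinates of
$\dlog g(0)+k\dlog z$. Hence the coordinates of $\xi$ are finite at $z=0$, and
their values define a form $\alpha+\beta\wedge\dlog z$, with $\alpha,\beta$
logarithmic over $F$. Replacing $z$ by $z^{-1}$ shows that the coordinates are
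finite at $\infty$ as well. Being Laurent polynomials, they are constant. So
$\xi=\alpha+\beta\wedge\dlog z$, and in case (b) necessarily $\beta=0$. Part
(a) for $m>1$ follows by induction.
\end{proof}

The sums in the next two lemmas are instances of the $2$-form of a cluster
algebra \cite{GSV}. The cancellation of poles in the first of them is the one
behind the symbols of Dennis and Stein \cite{DS}.

\begin{lem}\label{le:regular}
Let $r_0,\ldots,r_n$ be a division sequence of non-zero elements of $S$, and let
$\pi$ be a prime dividing neither $r_0$ nor $r_n$. Then
$\sum_{i=0}^{n-1}\dlog r_i\wedge\dlog r_{i+1}$ is regular at $\pi$, and its
reduction is $\sum_{i=0}^{n-1}\dlog\bar r_i\wedge\dlog\bar r_{i+1}$, where
$\dlog0:=0$.
\end{lem}
\begin{proof}
The prime $\pi$ cannot divide two consecutive terms, as it would then divide
all of them. Suppose that $\pi$ divides $r_i$, and put
$s:=t_i/r_{i-1}\in S_{(\pi)}$. Then $-r_{i+1}/r_{i-1}=1-sr_i$, and the two
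summands involving $r_i$ add up to
\[
  \dlog r_i\wedge\dlog(1-sr_i)=-\frac{\dd r_i\wedge\dd s}{1-sr_i}.
\]
This form is regular at $\pi$ and has reduction $0$. Different indices $i$ of
this kind give disjoint pairs of summands, and the remaining summands are
regular with the stated reduction.
\end{proof}

\begin{lem}\label{le:forms}
Let $S\subset S'$ be an $n$-step as in (\ref{eq:step}), and put
$\eta_i:=\dlog f_i$. Let $\theta$ and $\omega$ be logarithmic forms of degree
$1$ and $2$ over the field of fractions of $S'$. Suppose that they are regular
at all primes of $S'$ other than those of $S$. Then
\begin{equation}\label{eq:forms}
  \theta=\theta_0+k\,\eta_n,\qquad
  \omega=\omega_0+\gamma\wedge\eta_n+l\sum_{i=1}^{n-1}\eta_i\wedge\eta_{i+1},
\end{equation}
where $\theta_0,\omega_0,\gamma$ are logarithmic over $F$, and $k,l$ lie in the
prime field.
\end{lem}
\begin{proof}
The coordinates of $\theta$ and $\omega$ lie in
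$F[t_1,\ldots,t_{n-1}][f_n^{-1}]$. Since $t_i=(f_{i+1}+f_{i-1})/f_i$, this ring
is contained in $F[f_2^{\pm1},\ldots,f_n^{\pm1}]$, and $f_2,\ldots,f_n$ are
algebraically independent over $F$. By Lemma \ref{le:laurent}~(a),
\[
  \theta=\theta_0+\sum_jk_j\eta_j,\qquad
  \omega=\omega_0+\sum_j\gamma_j\wedge\eta_j
         +\sum_{i<j}k_{ij}\,\eta_i\wedge\eta_j .
\]
Here the indices run from $2$ to $n$, the forms $\theta_0,\omega_0,\gamma_j$
are logarithmic over $F$, and the $k_j,k_{ij}$ lie in the prime field. We put
$k_{ji}:=-k_{ij}$ for $i<j$.

Fix $j$ with $2\le j\le n-1$. All $\eta_i$ with $i\ne j$ are regular at the
prime $f_j$. So (\ref{eq:residue}) shows that $k_j=0$, and that
\[
  \alpha_j:=\gamma_j+\sum_{i\ne j}k_{ij}\,\eta_i
\]
has reduction $0$ at $f_j$. After inverting the $f_i$ with $1\le i\le n$ and
$i\ne j$, the ring $F[t_1,\ldots,t_{n-1}]$ becomes a localization of the
polynomial ring over $F$ in $t_j$ and the $f_i$ with $2\le i\le n$,
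$i\ne j+1$. Hence the $\bar\eta_i$ with $2\le i\le n$ and $i\ne j,j+1$ are
linearly independent modulo the span of $\Omega_F$. Moreover,
$\bar f_{j+1}=-\bar f_{j-1}$ gives $\bar\eta_{j+1}=\bar\eta_{j-1}$. Put
$l_j:=k_{j,j+1}$. The form $\alpha_j-l_j(\eta_{j-1}-\eta_{j+1})$ involves
neither $\eta_j$ nor $\eta_{j+1}$ and has reduction $0$. Therefore
\[
  \alpha_j=l_j(\eta_{j-1}-\eta_{j+1}).
\]
For $j\ge3$ the coefficient of $\eta_{j-1}$ yields $l_{j-1}=l_j$. So all $l_j$
have the same value $l$, and $\omega-l\sum_{i=1}^{n-1}\eta_i\wedge\eta_{i+1}$
involves none of $\eta_2,\ldots,\eta_{n-1}$.
\end{proof}

Let $W$ be a vector space, $\theta\in W$, and $\omega\in\bigwedge^2W$. There is
a smallest subspace $V$ with $\theta\in V$ and $\omega\in\bigwedge^2V$. It is
spanned by $\theta$ and the contractions of $\omega$ with all linear forms on
$W$. We denote its dimension by $\rk(\theta,\omega)$. This number is unchanged
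by an extension of scalars or of $W$, and it cannot increase under a linear
mapping.

\begin{thm}\label{th:lower}
Let $\rho$ be a prime of a polynomial localization $S$, let $w$ be a new
indeterminate, and let $\delta\ge3$ be an integer. Let $R$ be the last member
of a tower which starts with $S[w]$ and in which every $n$-step has
$n\ge\delta$. Then every division sequence in $R$ with $r_0=w$, $r_1=\rho$, and
$r_n\in R^*$ has length $n\ge\delta$.
\end{thm}
\begin{proof}
Put $\nu:=\dlog w$; this form is regular at $\rho$. Let $T$ be a member of the
tower. A pair consisting of a logarithmic $1$-form $\theta$ and a logarithmic
$2$-form $\omega$ over its field of fractions will be examined as follows. We
call $\theta$ {\em good\/} for $T$ if it is regular at all primes of $T$. We
call $\omega$ {\em good\/} for $T$ if it is regular at all primes $\ne\rho$ of
$T$ and $\omega+\nu\wedge\dlog\rho$ is regular at $\rho$. For good forms we
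define, reducing at $\rho$,
\[
  \theta^*:=\overline{\theta-\nu},\qquad
  \omega^*:=\overline{\omega+\nu\wedge\dlog\rho-\nu\wedge\theta}.
\]
We prove two statements by induction along the tower:
\begin{itemize}\itemsep0cm
\item[(A)] If $\theta$ is good, then $\theta^*\ne0$.
\item[(B)] If $\theta$ and $\omega$ are good, then
$\rk(\theta^*,\omega^*)\ge\delta-2$.
\end{itemize}

(a) Let $T=S[w]$. By Lemma \ref{le:laurent}~(b), good forms are forms over the
field of fractions of $S$, so they do not involve $\dd w$. This gives (A). As
one coordinate of $\dlog\rho$ has a pole at $\rho$, the form
$\omega+\nu\wedge\dlog\rho$ cannot be regular at $\rho$. So there is no good
$2$-form, and (B) holds.

(b) After a polynomial step all good forms are good forms for the preceding
member, again by Lemma \ref{le:laurent}~(b). At a limit ordinal they are good
for some earlier member, since a logarithmic form involves only finitely many
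elements. In both cases the residue field at $\rho$ is extended purely
transcendentally, so that (A) and (B) are inherited.

(c) Let $T\subset T'$ be an $n$-step, and let $F\subset F'$ be the fields of
fractions. Good forms $\theta,\omega$ for $T'$ can be written as in
(\ref{eq:forms}); for $\theta$ this does not require a good $\omega$ to exist.
Let $\pi$ be a prime of $T$. Then $f_{n-1}$ is a unit of $T'_{(\pi)}$, so this
ring is a localization of the polynomial ring $T[t_1,\ldots,t_{n-2},f_n]$.
Consider the $F'$-linear projection $P$ of $\Omega_{F'}$ which fixes $\Omega_F$
and annihilates $\dd t_1,\ldots,\dd t_{n-2},\dd f_n$, and extend it to the
exterior algebra. It preserves regularity at all primes of $T$. At $\rho$ it is
compatible with reduction and induces a projection $\bar P$ of
$\Omega_{F'_\rho}$ onto $F'_\rho\otimes\Omega_{F_\rho}$.

It follows that $\theta_0=P\theta$ is good for $T$ and that
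$\bar P\theta^*=\theta_0^*\ne0$. This proves (A). If $l=0$, then
$\omega_0=P\omega$ is good for $T$ and $\bar P\omega^*=\omega_0^*$. So (B)
follows from the induction hypothesis.

Suppose that $l\ne0$. Let $Q$ be the natural mapping of $\Omega_{F'_\rho}$ onto
the space of relative differentials of $F'_\rho$ over $F_\rho$, and put
$e_i:=Q\bar\eta_i$ for $2\le i\le n$. The form
\[
  \omega+\nu\wedge\dlog\rho-\nu\wedge\theta
  -l\sum_{i=2}^{n-1}\eta_i\wedge\eta_{i+1}
\]
is regular at $\rho$. By (\ref{eq:forms}), it lies in the ideal generated by
$\Omega_F$, whence its coordinates at all $\dd t_i\wedge\dd t_j$ are zero.
Therefore
\[
  Q\theta^*=k\,e_n,\qquad Q\omega^*=l\sum_{i=2}^{n-1}e_i\wedge e_{i+1}.
\]
Recall that $f_{i+1}$ depends on $t_1,\ldots,t_i$ only, that
$\partial f_{i+1}/\partial t_i=f_i$, and that $\bar f_i\ne0$ for $i\ge2$. If
$\bar f_1\ne0$, then $e_2,\ldots,e_n$ are linearly independent, and we put
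$h:=2$. If $\bar f_1=0$, then $\bar f_2=-\bar f_0$ gives $e_2=0$, whereas
$e_3,\ldots,e_n$ are linearly independent; here we put $h:=3$.

Let $V$ be the smallest subspace with $\theta^*\in V$ and
$\omega^*\in\bigwedge^2V$. Contracting $Q\omega^*$, we see that $QV$ contains
$e_{n-1}$ (if $h<n$) and all $e_{j+1}-e_{j-1}$ with $h<j<n$. Hence
$QV+F'_\rho e_n$ contains $e_h,\ldots,e_n$ and has dimension at least $n-2$. If
$k\ne0$, then $e_n\in QV$. If $k=0$, then $\theta^*$ is a non-zero element of
$V\cap\ker Q$, by (A). In either case $\dim V\ge n-2\ge\delta-2$. This
completes the induction.

(d) Now take a division sequence as in the theorem, with $n$ minimal. Then
$n\ge2$, since $\rho$ is a prime of $R$. No $r_i$ is zero, for consecutive
terms are coprime, and $r_{i-1}$ would be a unit. We put
\[
  \theta:=\dlog r_n,\qquad
  \omega:=\sum_{i=1}^{n-1}\dlog r_i\wedge\dlog r_{i+1}.
\]
Clearly, $\theta$ is good for $R$. So is $\omega$, by Lemma \ref{le:regular}
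applied to $r_1,\ldots,r_n$ at the primes $\ne\rho$, and to $r_0,\ldots,r_n$ at
$\rho$. Write $\lambda_i:=\dlog\bar r_i$ for the forms obtained at $\rho$. From
$\bar r_1=0$ and $\bar r_2=-\bar w$ we get $\lambda_1=0$ and
$\lambda_2=\bar\nu$. Thus $\theta^*=\lambda_n-\bar\nu$ and
\[
  \omega^*=\sum_{i=2}^{n-1}\lambda_i\wedge\lambda_{i+1}-\bar\nu\wedge\lambda_n
  =\sum_{i=2}^{n-1}(\lambda_i-\bar\nu)\wedge(\lambda_{i+1}-\bar\nu).
\]
Both forms are built from the $n-2$ elements $\lambda_i-\bar\nu$ with
$3\le i\le n$. So (B) gives $n-2\ge\delta-2$.
\end{proof}

\section{Connected Components}

We return to arbitrary rings. Condition (b) of the following lemma says that
$R$ has stable rank $2$ in the terminology of \cite{BH}. The equivalence is
recorded in \cite[Examples 5.2~(a)]{BH}, with reference to \cite{Her}, where
(a) $\Rightarrow$ (b) is stated under two further hypotheses: $\PP(R)$ is
connected, and every unimodular pair represents a point. Neither of them is
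needed.

\begin{lem}\label{le:two}
For any ring $R$ the following are equivalent:
\begin{enumerate}\itemsep0cm
\item The components of\/ $\PP(R)$ have diameter at most $2$.
\item Whenever $aR+bR=R$, there is a $z\in R$ with $a+bz\in R^*$.
\end{enumerate}
If these conditions hold, then $\PP(R)$ is connected.
\end{lem}
\begin{proof}
The points distant from $R(1,0)$ are the points $R(s,1)$ with $s\in R$. By
elementary transformations, a point $R(a,b)$ is distant from $R(s,1)$ exactly
if $a-bs\in R^*$. So (b) implies that every point of $\PP(R)$ has distance at
most $2$ from $R(1,0)$. As $\GL_2(R)$ is transitive on points, this gives (a)
and the last assertion.

Assume (a). Then every point of $C_\infty$ is distant from some $R(s,1)$; for
$R(1,0)$ take $s=0$, and for $R(t,1)$ take $s=t+1$. Let $ax+by=1$. Since
\[
  (a,by)=(1,0)\cdot E(a)\cdot\begin{pmatrix}1&-x\\0&1\end{pmatrix},
\]
this pair represents a point of $C_\infty$, by (BH1). Hence $a-bys\in R^*$ for
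some $s\in R$.
\end{proof}

We can now prove that this is the only link between the diameter and the number
of components.

\begin{thm}\label{th:main}
\begin{enumerate}\itemsep0cm
\item Let $K$ be a commutative field, $G$ an abelian group, and
$\delta\in\{3,4,\ldots,\infty\}$. Then there is a principal ideal domain $R$,
which is a localization of a polynomial ring over $K$, with the following
properties: $\GE_2(R)$ is normal in $\GL_2(R)$, the quotient
$\GL_2(R)/\GE_2(R)$ is isomorphic to $G$, and every connected component of\/
$\PP(R)$ has diameter $\delta$.
\item Let $\kappa\ge1$ be a cardinal number and
$\delta\in\{0,1,\ldots,\infty\}$. There is a ring whose projective line has
exactly $\kappa$ connected components, each of diameter $\delta$, if, and only
if, $\kappa=1$ or $\delta\ge3$. For $\delta\ne0$ it can be chosen as a
principal ideal domain containing any given commutative field.
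\end{enumerate}
\end{thm}
\begin{proof}
(a) Put $\delta_m:=\min\{\delta,m+3\}$ for $m\ge0$. We construct a tower
together with compatible symbols on its members. It starts with the polynomial
ring
\[
  R_0:=K[x_g,y_g\mid g\in G]
\]
and the symbol $\sum_{g\in G}\mu_{(x_g,y_g)}\cdot g$. Thus $[x_g,y_g]=g$ for
all $g\in G$.

Suppose that $R_m$ and its symbol have been defined. First adjoin an
indeterminate $w_m$ and extend the symbol according to Lemma
\ref{le:extend}~(a). Then well-order the coprime pairs $(a,b)$ of non-zero
elements of $R_m$ and treat them one after the other:
\begin{itemize}\itemsep0cm
\item If $[a,b]=0$, perform the $\delta_m$-step belonging to $(a,b)$.
\item If $[a,b]\ne0$, adjoin two new indeterminates $x,y$ and extend the symbol
so that $[ax,by]=0$. Then perform the $\delta_m$-step belonging to $(ax,by)$.
\end{itemize}
By Lemma \ref{le:extend}, the symbol can be extended each time. It also extends
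to the unions at limit ordinals, since coprimeness does not depend on the
member of the tower. Let $R_{m+1}$ be the ring obtained when all pairs have
been treated, and let $R:=\bigcup_mR_m$. This is a polynomial localization with
a symbol.

Every coprime pair $(a,b)$ of non-zero elements of $R$ has been treated at some
time, and then an element of the ideal generated by $a$ and $b$ has been
inverted. So all coprime pairs of $R$ are unimodular. Hence the factorial
domain $R$ is a B\'ezout domain, and therefore a principal ideal domain. Also,
every coprime pair represents a point of $\PP(R)$.

Next we show that
\begin{equation}\label{eq:component}
  C_\infty=\{R(a,b)\in\PP(R)\mid [a,b]=0\}.
\end{equation}
The homomorphism $\Phi$ of Lemma \ref{le:kubota} vanishes on all matrices
$E(t)$, so the inclusion ``$\subset$'' follows from (BH2). Conversely, let
$[a,b]=0$. If $ab=0$, then $R(a,b)$ is $R(1,0)$ or $R(0,1)$. Otherwise a
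$\delta_m$-step belonging to $(a,b)$ has been performed for some $m$. By Lemma
\ref{le:div}, the point $R(a,b)$ has distance at most $\delta_m$ from $R(1,0)$.
This proves (\ref{eq:component}). It shows in addition that the diameter of
$C_\infty$ is at most $\delta$, because $\GL_2(R)$ is transitive on points.

By (\ref{eq:component}), a matrix lies in $\ker\Phi$ exactly if it takes
$R(1,0)$ into $C_\infty$, i.e., if it stabilizes $C_\infty$. So
$\ker\Phi=\GE_2(R)$, by (BH1). Each pair $(x_g,y_g)$ is the first row of a
matrix in $\GL_2(R)$, whence $\Phi$ is surjective. Thus
$\GL_2(R)/\GE_2(R)\cong G$.

Finally, fix $m$ and let $\rho$ be one of the indeterminates of $R_0$; it is a
prime of $R_m$. We have $[w_m,\rho]=0$, so that $R(w_m,\rho)\in C_\infty$, and
this point is different from $R(1,0)$. All $n$-steps between $R_m[w_m]$ and $R$
have $n\ge\delta_m$. By Theorem \ref{th:lower} and Lemma \ref{le:div}, the
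distance from $R(1,0)$ to $R(w_m,\rho)$ is at least $\delta_m$. Since
$\sup_m\delta_m=\delta$, the diameter of $C_\infty$ equals $\delta$. By (BH1),
the same holds for all components.

(b) The condition is necessary by Lemma \ref{le:two}. For $\delta\ge3$ apply
(a) to an abelian group of cardinality $\kappa$, and use (BH1). For $\kappa=1$
and $\delta=0$ or $1$ take the zero ring or the given field $K$, respectively.
For $\kappa=1$ and $\delta=2$ take the local ring $R:=K[x]_{(x)}$. It satisfies
condition (b) of Lemma \ref{le:two}, and the points $R(1,0)$ and $R(1,x)$ are
neither equal nor distant.
\end{proof}

\section{Examples}

\begin{exas}
Let $R$ be the ring of Theorem \ref{th:main}~(a).
\begin{enumerate}
\item As $R$ is a $K$-algebra, it gives rise to a chain geometry $\Sigma(K,R)$
in the sense of \cite{Her}. Its maximal connected subspaces are the components
of $\PP(R)$; cf.\ \cite[Section 4]{BH}. So over every commutative field there
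are chain geometries with any prescribed number of maximal connected subspaces
and any prescribed diameter $\ge3$. The smallest disconnected case consists of
two components of diameter $3$. Whenever $G\ne0$, the geometry has
automorphisms that do not come from semilinear mappings
\cite[Theorem 4.1]{BH}.

\item For a Dedekind ring the natural mapping from $\SL_2$ to $\SK_1$ is
surjective, and the class of a matrix, regarded as a function of its first row,
is the universal Mennicke symbol \cite[Chapter VI, \S2]{Bass}. Hence the
restriction of $\Phi$ to $\SL_2(R)$ factors through $\SK_1(R)$. This
restriction is surjective. Its kernel is $\SL_2(R)\cap\GE_2(R)$, which is the
elementary subgroup $\E_2(R)$. Therefore
\[
  \SK_1(R)\cong\SL_2(R)/\E_2(R)\cong G .
\]
Thus the non-trivial groups in \cite{Isch} and \cite{Gray} can be replaced by
an arbitrary abelian group, and the number of elementary matrices needed to
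write the elements of $\E_2(R)$ can be kept bounded at the same time.
\end{enumerate}
\end{exas}

\begin{rem}
Theorem \ref{th:main} settles which numbers of components and which diameters
occur together. It also realizes every abelian transitive permutation group as
the group induced by $\GL_2(R)$ on the components. We have not determined the
non-abelian permutation groups that arise in this way. Some do, since
$\GE_2(R)$ need not be normal \cite[Examples 5.7~(c)]{BH}, but they cannot be
detected by the symbols used here.
\end{rem}

\end{document}
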